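# The spectral gap of the multi-species Boltzmann operator linearized around non-equilibrium states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L^\varepsilon$ be the cutoff Boltzmann operator for mixtures, linearized around Maxwellians with different species velocities $\varepsilon u_i$. The known estimates for $L^\varepsilon$ contain a positive error term, and they determine neither its kernel nor its spectrum. We construct the kernel and prove a true spectral gap, with a coercivity estimate that has no error term, under an explicit smallness condition. For Maxwellian kernels no smallness is needed: the spectrum does not depend on the velocities at all. For every hard potential we give three-species examples in which the gap decreases linearly in $\varepsilon$, and others in which $L^\varepsilon$ acquires a positive eigenvalue.

## 1. Setting and known results

Fix masses $m_i>0$ and densities $c_i>0$, $1\le i\le N$. For a pair $(i,j)$ put $\alpha_i=m_i/(m_i+m_j)$, $\alpha_j=1-\alpha_i$, $q=v-v_*$, $\cos\theta=\sigma\cdot q/|q|$, and
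$$v'=v-\alpha_jq+\alpha_j|q|\sigma,\qquad v_*'=v-\alpha_jq-\alpha_i|q|\sigma .$$
The collision operators are
$$Q_{ij}(f,g)(v)=\int_{\mathbb R^3\times\mathbb S^2}|q|^\gamma b_{ij}(\cos\theta)\big[f(v')g(v_*')-f(v)g(v_*)\big]\,d\sigma\,dv_* .$$
We assume $0\le\gamma\le1$, $b_{ij}=b_{ji}\ge0$ and $0<\beta_{ij}:=\int b_{ij}\,d\sigma<\infty$. Put $\beta=\max\beta_{ij}$. The linearization at $F=(F_i)$ is
$$(L_Ff)_i=\sum_j\big[Q_{ij}(F_i,f_j)+Q_{ij}(f_i,F_j)\big].$$
For $u=(u_1,\dots,u_N)\in(\mathbb R^3)^N$ let
$$\mu_i(v)=c_i\Big(\frac{m_i}{2\pi}\Big)^{3/2}e^{-m_i|v|^2/2},\qquad M^u_i=\mu_i(\cdot-u_i),\qquad L=L_\mu,\qquad L^\varepsilon=L_{M^{\varepsilon u}}.$$

We use the complex Hilbert space $H$ with scalar product $\langle f,h\rangle=\sum_i\int f_i\bar h_i\mu_i^{-1}dv$ and norm $\|\cdot\|$. The spaces $V\subset H\subset V'$ have norms $\|\langle v\rangle^{\pm\gamma/2}f\|$, where $\langle v\rangle^2=1+|v|^2$.

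Let $\mathcal N\subset V$ be the $(N+4)$-dimensional space of functions $\big((a_i+m_i\,\mathbf b\cdot v+d\,m_i|v|^2)\mu_i\big)_i$. The orthogonal projection $\pi$ onto $\mathcal N$ extends to $V'$. Write $V_0,H_0,V_0'$ for its kernels in $V,H,V'$. Thus $\pi f=0$ means that the species densities, total momentum and total energy of $f$ vanish.

Our only other assumption is coercivity at equilibrium: for some $\lambda>0$,
$$\mathcal D(f):=-\langle Lf,f\rangle\ge\lambda\|f-\pi f\|_V^2\qquad(f\in V).\tag{G}$$
Briant and Daus [5] proved (G) with an explicit $\lambda$, following [10] for one species and [7] for equal masses. Their hypothesis is
$$0<b_{ij}\le C|\sin\theta\cos\theta|\ \text{ a.e.},\quad b_{ij}'\le C,\quad \inf_{\sigma_1,\sigma_2}\int\min\{b_{ii}(\sigma_1\cdot\sigma),b_{ii}(\sigma_2\cdot\sigma)\}\,d\sigma>0.\tag{H}$$
By (5) below, $\mathcal D$ is increasing in each $b_{ij}$. So (G) also holds for all larger integrable kernels, including hard spheres.

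**Previous results.** Under (H), Bondesan, Boudin, Briant and Grec [2] proved, for fixed $u$ and $0<\varepsilon\le 1$,
$$\langle L^\varepsilon f,f\rangle\le-(\lambda-C\varepsilon)\|f-\pi f\|_V^2+C\varepsilon\|\pi f\|_V^2 .\tag{1}$$
They state that they were unable to determine $\ker L^\varepsilon$ or to prove a spectral gap for $L^\varepsilon$.

In their derivations of the Maxwell–Stefan system, Bondesan and Briant [3] and Chen, Jiang and Luo [6] extended (1) to perturbed densities and temperature, with estimates of the type
$$\langle L^\varepsilon f,f\rangle\le-\big(\lambda-C(\varepsilon+\delta)\big)\|f-\pi f\|_V^2+C\delta^{-1}\varepsilon^2\|\pi f\|_V^2\qquad(\delta>0).\tag{2}$$
These are the strongest results I know. They all keep a positive error term, and they give dissipation only for small velocities.

## 2. New results

A *background* is an $F\in V$ with $F_i\ge0$ and $F_i\not\equiv0$ for all $i$. Examples are all the $M^u$, and more generally Maxwellians with arbitrary velocities and with temperatures $T_i<2$.

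We show in Section 3 that $L_F$, with domain $\{f\in V:L_Ff\in H\}$, generates an analytic semigroup on $H$ and takes values in $H_0$. Let $L_F^0$ be its restriction to $H_0$, and define
$$\operatorname{gap}(F)=-\sup\{\operatorname{Re}z:z\in\operatorname{spec}L_F^0\}.$$
By (G), $\operatorname{gap}(\mu)\ge\lambda$.

Call $F$ *regular* if $0\notin\operatorname{spec}L_F^0$. This holds whenever $\operatorname{gap}(F)>0$. For regular $F$, Lemma 7 shows that $0$ is an isolated semisimple eigenvalue of $L_F$, that $\dim\ker L_F=N+4$, and that $H=\ker L_F\oplus H_0$. We write $\Pi_F$ for the projection onto $\ker L_F$ along $H_0$. Below, $L^{-1}$ is the inverse of $L:V_0\to V_0'$.

**Theorem 1 (a true spectral gap).** *Let $F$ be a background with*
$$\kappa:=2\sqrt{\beta/\lambda}\,\|F-\mu\|_V<1 .$$

*(a) We have $\operatorname{gap}(F)\ge(1-\kappa)\operatorname{gap}(\mu)$, and for $f\in H$, $t\ge0$,*
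$$\|e^{tL_F}f-\Pi_Ff\|\le e^{-(1-\kappa)\operatorname{gap}(\mu)t}\|f-\Pi_Ff\| .$$

*(b) The projection onto the kernel is*
$$\Pi_F=\sum_{n\ge0}\big(-L^{-1}L_{F-\mu}\big)^n\pi,\tag{3}$$
*and $\|\Pi_Ff-\pi f\|_V\le\frac{\kappa}{1-\kappa}\|\pi f\|_V$.*

*(c) The scalar product $(f,h)_F=\langle\pi f,\pi h\rangle+\langle f-\Pi_Ff,h-\Pi_Fh\rangle$ is equivalent to that of $H$. On the domain of $L_F$,*
$$\operatorname{Re}\,(L_Ff,f)_F\le-(1-\kappa)\lambda\,\|f-\Pi_Ff\|_V^2 .$$

*(d) In the original scalar product, for $f\in V$ and $0<\delta\le1-\kappa$,*
$$\operatorname{Re}\langle L_Ff,f\rangle\le-(1-\kappa-\delta)\lambda\|f-\pi f\|_V^2+\frac{\lambda\kappa^2}{4\delta}\|\pi f\|_V^2 .$$
*The order of the last term is optimal. If $N\ge2$ and $u\ne0$, there are $p\in\mathcal N$ and $c>0$ such that $\sup_{\pi f=p}\operatorname{Re}\langle L^\varepsilon f,f\rangle\ge c\,\varepsilon^2$ for all small $\varepsilon$.*

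So the error term in (2) cannot be improved in the original scalar product, but it disappears after an $O(\varepsilon)$ change of scalar product. For the gap itself, only relative velocities matter.

**Corollary.** *Put*
$$\kappa_u^2=\frac{4\beta}{\lambda}\min_{\bar u\in\mathbb R^3}\sum_ic_i(m_i+7)|u_i-\bar u|^2e^{m_i|u_i-\bar u|^2}.$$
*If $\kappa_u<1$, then $\operatorname{gap}(M^u)\ge(1-\kappa_u)\operatorname{gap}(\mu)$.*

The next two theorems have no smallness assumption.

**Theorem 2 (Maxwellian kernels).** *Let $\gamma=0$, and let $F$ be any background with $\int F_i=c_i$ for all $i$, for instance any $M^u$. Then*
$$\operatorname{spec}L_F=\operatorname{spec}L,\qquad \operatorname{gap}(F)=\operatorname{gap}(\mu).$$
*Isolated points of the spectrum have the same algebraic multiplicities for $L_F$ and $L$, and the series (3) converges to $\Pi_F$. For each $\ell<\operatorname{gap}(\mu)$ there is an equivalent scalar product $(\cdot,\cdot)_*$ on $H$ with*
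$$\operatorname{Re}\,(L_Ff,f)_*\le-\ell\,\|f-\Pi_Ff\|_*^2 .$$

**Theorem 3 (the kernel at large velocities).** *For every $\gamma\in[0,1]$ and every $u$, the background $M^{\varepsilon u}$ is regular for all real $\varepsilon$ outside a locally finite set.*

For hard potentials these results are sharp in the following sense.

**Theorem 4 (hard potentials).** *Let $0<\gamma\le1$, and let $b$ be an integrable angular kernel bounded below by one satisfying (H). Each of the following occurs for some three-species mixture, with every $b_{ij}$ a positive multiple of $b$, and some $u$.*

*(a) There is $c>0$ such that $\operatorname{gap}(M^{\varepsilon u})\le\operatorname{gap}(\mu)-c|\varepsilon|$ for all small $\varepsilon$.*

*(b) There are $0<\varepsilon_0<\varepsilon_1$ such that $M^{\varepsilon_0u}$ is not regular and $L^{\varepsilon_1}$ has a real, strictly positive eigenvalue. If $\gamma=1$, the three masses can be taken equal.*

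If $b$ satisfies (H), these examples meet all the hypotheses of [2]. Thus the linear loss in Theorem 1(a), a smallness condition, and the exceptional set in Theorem 3 are all necessary in general. In particular, **the gap persists for all mixtures and all velocities if and only if $\gamma=0$.**

As in [2], time and position are parameters, so the results apply pointwise to $u_i(t,x)$. Theorem 4(b) does not conflict with the $H$-theorem, because $M^{\varepsilon u}$ is not stationary. Its examples have weak cross-species collisions. I do not decide whether instability occurs for two species, or for hard spheres with additive diameters.

## 3. The operator $L_F$

Write $\hat f_i=f_i/\mu_i$, and set
$$d\rho_{ij}=|q|^\gamma b_{ij}\,\mu_i(v)\mu_j(v_*)\,d\sigma\,dv_*\,dv,\qquad \Delta_{ij}\psi=\psi_i(v')+\psi_j(v_*')-\psi_i(v)-\psi_j(v_*).$$
The measure $\rho_{ij}$ is invariant under the involution $(v,v_*,\sigma)\mapsto(v',v_*',q/|q|)$. For $f,g\in V$ and bounded $\hat h$, the usual weak formulation gives
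$$\langle L_gf,h\rangle=\sum_{i,j}\int\hat f_i(v)\,\hat g_j(v_*)\,\overline{\Delta_{ij}\hat h}\;d\rho_{ij}.\tag{4}$$
Symmetrizing at $g=\mu$ shows that $\mathcal D(f,h):=-\langle Lf,h\rangle$ is Hermitian, and that
$$\mathcal D(h)=\frac14\sum_{i,j}\int|\Delta_{ij}\hat h|^2\,d\rho_{ij}.\tag{5}$$

The next estimate uses the Cauchy–Schwarz argument familiar from the one-species theory (cf. [8]). It replaces the Carleman kernel bounds of [2].

**Lemma 5.** *The map $(g,f)\mapsto L_gf$ is bounded and bilinear from $V\times V$ to $V_0'$. Formulas (4) and (5) hold for all $h\in V$, and*
$$|\langle L_gf,h\rangle|\le2\sqrt\beta\,\|g\|_V\|f\|_V\,\mathcal D(h)^{1/2}.$$

*Proof.* Since $|q|\le\langle v\rangle\langle v_*\rangle$,
$$\sum_{i,j}\int|\hat f_i(v)\hat g_j(v_*)|^2d\rho_{ij}\le\beta\|f\|_V^2\|g\|_V^2 .$$
Cauchy–Schwarz in (4) gives the inequality. By the invariance of $\rho_{ij}$, the right side of (5) is at most $C\|h\|_V^2$, so everything extends to $h\in V$. Finally, $\Delta_{ij}\hat h=0$ for $h\in\mathcal N$, so $\pi L_gf=0$. ∎

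Write $L_g=-\nu_g+K_g$, where $\nu_g$ multiplies the $i$-th component by
$$\nu_{g,i}(v)=\sum_j\beta_{ij}\int|v-v_*|^\gamma g_j(v_*)\,dv_* .$$
Compactness of $K_\mu$ is known [4]. We need it for every $g$.

**Lemma 6.** *For $g\in V$, the operator $K_g$ is a limit in $\mathcal L(V,V')$ of Hilbert–Schmidt operators on $H$. In particular $K_g:V\to V'$ is compact.*

*Proof.* By (4), $\langle K_gf,h\rangle$ is a signed sum of integrals
$$\int\hat f_i(v)\,\hat g_j(v_*)\,\overline{\hat h_k(w)}\,d\rho_{ij}.$$
Here $(k,w,\tilde w)$ is one of $(j,v_*,v)$, $(i,v',v_*')$, $(j,v_*',v')$, with $\tilde w$ the collision partner of $w$. By Cauchy–Schwarz and the invariance of $\rho_{ij}$, the region $|\tilde w|\ge R$ contributes at most
$$\beta_{ij}\,\|f\|_V\|g\|_V\|h\|_V\,\|\mu\mathbf 1_{|v|\ge R}\|_V.\tag{6}$$

Taking $R=0$ in (6) lets us approximate $g$ in $V$ and $b_{ij}$ in $L^1$. We may therefore assume that $g$ is bounded with compact support, and that $b_{ij}$ is bounded and vanishes for $\cos\theta$ near $1$, $-1$ and $-m_j/m_i$. Since (6) tends to zero as $R\to\infty$, it remains to treat the region $|\tilde w|\le R$.

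We have $v'-v_*=\alpha_iq+\alpha_j|q|\sigma$ and $v_*'-v_*=\alpha_i(q-|q|\sigma)$. Hence $|\tilde w-v_*|\ge c|q|$ on the support of the integrand, in all three cases. As $v_*$ and $\tilde w$ are bounded, all four velocities are bounded.

At fixed $(v,\sigma)$, the map $v_*\mapsto w$ has absolute Jacobian
$$1,\qquad\alpha_j^3(1-\cos\theta),\qquad\alpha_j^2|\alpha_j+\alpha_i\cos\theta|$$
in the three cases. Each is bounded below on the support.

The map is also at most two-to-one over $w\ne v$. Indeed, $v-w=\alpha_jq+a|q|\sigma$ for a constant $a$. So $r=|q|$ solves the nontrivial equation $\alpha_j^2r^2=|v-w-ar\sigma|^2$, of degree at most two, and $r$ determines $q$.

Changing variables therefore gives a bounded, compactly supported kernel in $(v,w)$. ∎

Let $F$ be a background. Each $\nu_{F,i}$ is continuous, positive and comparable to $\langle v\rangle^\gamma$. The minimum $\nu_*=\min_{i,v}\nu_{F,i}(v)>0$ is attained.

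**Lemma 7.** *Let $F$ be a background.*

*(i) $L_F$ and $L_F^0$ generate analytic semigroups. Moreover, $z\notin\operatorname{spec}L_F^0$ if and only if $z-L_F:V_0\to V_0'$ is bijective.*

*(ii) This map is Fredholm of index zero when $\operatorname{Re}z>-\nu_*$, and*
$$\operatorname{gap}(F)=\inf\Big(\{\nu_*\}\cup\{-\operatorname{Re}z:\ \operatorname{Re}z>-\nu_*,\ L_Ff=zf\text{ for some }0\ne f\in V_0\}\Big).\tag{7}$$

*(iii) If $F$ is regular, then $\pi:\ker L_F\to\mathcal N$ is bijective and $H=\ker L_F\oplus H_0$. Also $\operatorname{spec}L_F=\{0\}\cup\operatorname{spec}L_F^0$, and $0$ is isolated and semisimple.*

*Proof.* (i) Lemma 6 gives the Gårding inequality
$$-\operatorname{Re}\langle L_Ff,f\rangle\ge c\|f\|_V^2-C\|f\|^2 .$$
So the form is closed and sectorial on $V$ and on $V_0$, which gives the semigroups [9, Chs. VI and IX].

For large real $z_0$, the map $z_0-L_F:V_0\to V_0'$ is bijective by Lax–Milgram. If $z\notin\operatorname{spec}L_F^0$, then
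$$\big(1+(z_0-z)(z-L_F^0)^{-1}\big)(z_0-L_F)^{-1}$$
inverts $z-L_F:V_0\to V_0'$. The converse follows by restricting the inverse to $H_0$.

(ii) The map $z-L_F:V\to V'$ is a compact perturbation of $z+\nu_F$. It is also a finite-rank perturbation of $\mathrm{id}_{\mathcal N}\oplus(z-L_F)|_{V_0}$.

The multiplier $z+\nu_F:V\to V'$ is invertible for $\operatorname{Re}z>-\nu_*$. At $z=-\nu_*$ it is not Fredholm, as normalized functions concentrating at a minimum point of $\nu_F$ show. Hence $-\nu_*\in\operatorname{spec}L_F^0$, and the spectrum to its right consists of eigenvalues. This proves (7).

(iii) For $p\in\mathcal N$, the only $f\in\ker L_F$ with $\pi f=p$ is $p-(L_F|_{V_0})^{-1}L_Fp$. This gives the direct sum, in which $L_F=0\oplus L_F^0$. ∎

The weight of $H$ is not translation invariant, so Galilean invariance of the gap needs a proof. See [11] for related changes of weight at equilibrium.

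**Lemma 8.** *For every $\bar u\in\mathbb R^3$, $\operatorname{gap}(M^u)=\operatorname{gap}(M^{u-\bar u})$, where $u-\bar u=(u_i-\bar u)_i$.*

*Proof.* Put $F=M^u$, and let $\tilde V$ be the translate of $V$ by $\bar u$. Translations commute with the $Q_{ij}$ and preserve the vanishing of the conserved quantities. By (7), it suffices to show that $L_Ff=zf$ has the same solutions in $V$ and in $\tilde V$ when $\operatorname{Re}z>-\nu_*$.

These solutions form the kernel of $1-B$, where $B=(z+\nu_F)^{-1}K_F$. By Lemma 6 and its translate, $B$ is compact on $V$ and on $\tilde V$. It is therefore compact on $X=V\cap\tilde V$ with the sum norm.

Since $X$ is dense in $V$, the functionals on $V$ that annihilate $(1-B)V$ restrict injectively to functionals on $X$ that annihilate $(1-B)X$. Both indices are zero, so
$$\dim\ker_V(1-B)=\dim\operatorname{coker}_V(1-B)\le\dim\operatorname{coker}_X(1-B)=\dim\ker_X(1-B).$$
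As $\ker_X\subset\ker_V$, the two kernels coincide. The same argument applies to $\tilde V$. ∎

We also need the classical exchange rates between Maxwellians. Let $G$ be a standard Gaussian vector in $\mathbb R^3$, and put
$$\Psi(w,s)=\frac{\mathbb E|w+\sqrt s\,G|^{\gamma+2}}{\gamma+2},\qquad m_{ij}=\frac{m_im_j}{m_i+m_j},\qquad k_{ij}=c_ic_jm_{ij}\int b_{ij}(\cos\theta)\,(1-\cos\theta)\,d\sigma .$$
The function $\Psi$ is smooth for $s>0$, radial in $w$, and satisfies $\partial_s\Psi=\frac12\Delta\Psi$. With $C_\gamma=\frac{\gamma+3}3\mathbb E|G|^\gamma$,
$$\nabla\Psi=C_\gamma s^{\gamma/2}w+O(|w|^3),\qquad\Delta\Psi=3C_\gamma s^{\gamma/2}+O(|w|^2).\tag{8}$$

**Lemma 9.** *Let $M_i$ be the Maxwellian with density $c_i$, velocity $u_i$ and covariance $(T_i/m_i)I$. With $\Psi$ evaluated at $(u_i-u_j,\ T_i/m_i+T_j/m_j)$,*
$$\int m_iv\,Q_{ij}(M_i,M_j)\,dv=-k_{ij}\nabla\Psi,$$
$$\int\frac{m_i|v|^2}2\,Q_{ij}(M_i,M_j)\,dv=-\frac{k_{ij}}{m_i+m_j}\Big[(m_iu_i+m_ju_j)\cdot\nabla\Psi+(T_i-T_j)\Delta\Psi\Big].$$

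*Proof.* Put $v_c=\alpha_iv+\alpha_jv_*$. A collision changes the momentum of particle $i$ by $m_{ij}(|q|\sigma-q)$, and its energy by $m_{ij}v_c\cdot(|q|\sigma-q)$. After integration in $\sigma$, the two rates are $-k_{ij}\mathbb E[|q|^\gamma q]$ and $-k_{ij}\mathbb E[v_c\cdot|q|^\gamma q]$, where $v,v_*$ are independent with laws $M_i/c_i$ and $M_j/c_j$.

The Gaussian pair $(v_c,q)$ has cross-covariance $\frac{T_i-T_j}{m_i+m_j}I$. Gaussian integration by parts gives the formulas. ∎

## 4. Proof of Theorem 1 and the corollary

Put $W=L_{F-\mu}$, so that $L_F=L+W$. Lemma 5 gives
$$|\langle Wf,h\rangle|\le\kappa\sqrt\lambda\,\|f\|_V\,\mathcal D(h)^{1/2}.\tag{9}$$
Together with (G), this yields
$$(1-\kappa)\mathcal D(h)\le-\operatorname{Re}\langle L_Fh,h\rangle\le(1+\kappa)\mathcal D(h)\qquad(h\in V_0).\tag{10}$$

**(a)** The operator $L^0$ is self-adjoint, so $\mathcal D(h)\ge\operatorname{gap}(\mu)\|h\|^2$ on $V_0$. By (10),
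$$\|e^{tL_F^0}\|\le e^{-(1-\kappa)\operatorname{gap}(\mu)t}.$$
This bounds the gap from below, so $F$ is regular. The decay estimate follows from $e^{tL_F}f-\Pi_Ff=e^{tL_F^0}(f-\Pi_Ff)$.

**(b)** Let $A=-L^{-1}W:V\to V_0$. Then $\mathcal D(Af)=\langle Wf,Af\rangle$, so (G) and (9) give
$$\sqrt\lambda\,\|Af\|_V\le\mathcal D(Af)^{1/2}\le\kappa\sqrt\lambda\,\|f\|_V .$$
Thus $\|A\|_{V\to V}\le\kappa$. Since $L_F=L(1-A)$ and $\pi A=0$, the function $\sum_nA^n\pi f$ lies in $\ker L_F$ and has the same image under $\pi$ as $f$. It therefore equals $\Pi_Ff$. Summing the terms with $n\ge1$ gives the bound.

**(c)** The scalar products are equivalent because $\Pi_F$ is bounded on $H$ and $f=(f-\Pi_Ff)+\Pi_F\pi f$. Put $h=f-\Pi_Ff\in V_0$. We have $L_Ff=L_Fh$ and $\pi L_Ff=\Pi_FL_Ff=0$. Hence $(L_Ff,f)_F=\langle L_Fh,h\rangle$, and (10) and (G) conclude.

**(d)** Write $f=p+h$ with $p=\pi f$. Since $\pi L_F=0$ and $L_Fp=Wp$,
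$$\langle L_Ff,f\rangle=\langle L_Fh,h\rangle+\mathcal D(Ap,h).$$
The upper bound follows from (10), (G), $\mathcal D(Ap)\le\lambda\kappa^2\|p\|_V^2$ and Young's inequality. In the other direction, take $h=Ap/(2+2\kappa)$ and use (10):
$$\sup_{\pi f=p}\operatorname{Re}\langle L_Ff,f\rangle\ge\frac{\mathcal D(Ap)}{4(1+\kappa)}.$$

Now let $F=M^{\varepsilon u}$ with $u_i\ne0$, and pick $j\ne i$. Let $p$ have the single nonzero component $p_j=\mu_j$. Let $g$ have the single nonzero component $g_i=m_i(u_i\cdot v)\mu_i$. Then $(L_Fp)_i=Q_{ij}(F_i,\mu_j)$, so Lemma 9 gives
$$\mathcal D(Ap,g)=\langle L_Fp,g\rangle=-k_{ij}\,u_i\cdot\nabla\Psi(\varepsilon u_i,1/m_{ij}).$$
By (8), this has modulus at least $c|\varepsilon|$ for small $\varepsilon$. Cauchy–Schwarz then gives $\mathcal D(Ap)\ge c'\varepsilon^2$. ∎

**The corollary.** Put $x_i=m_i|u_i|^2$. We have $(M_i^u)^2/\mu_i=e^{x_i}\mu_i(\cdot-2u_i)$. Therefore
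$$\int\langle v\rangle^2\frac{(M_i^u-\mu_i)^2}{\mu_i}\,dv=c_i\Big[\Big(1+\frac3{m_i}\Big)(e^{x_i}-1)+|u_i|^2(4e^{x_i}-2)\Big]\le c_i(m_i+7)|u_i|^2e^{x_i}.$$
Apply Theorem 1(a) to $M^{u-\bar u}$, with $\bar u$ the minimizer, and use Lemma 8. ∎

## 5. Proofs of Theorems 2 and 3

### Theorem 2

Here $V=H$ and all the operators are bounded. We use the classical closure of the moment equations for Maxwellian kernels [1] to make $W=L_{F-\mu}$ arbitrarily small by a similarity.

**Step 1: triangular structure.** Let $H_{\le n}$ consist of the $h$ for which each $\hat h_i$ is a polynomial of degree at most $n$, with $H_{\le-1}=\{0\}$. The union of these spaces is dense in $H$. Let $P_n$ be the orthogonal projection onto $H_{\le n}\ominus H_{\le n-1}$, and put $P_{\ge n}=\sum_{k\ge n}P_k$. For real $g$, formula (4) gives
$$\widehat{(L_g^*h)}_i(v)=\sum_j\int g_j(v_*)\Big(\int b_{ij}\,\Delta_{ij}\hat h\,d\sigma\Big)dv_* .$$

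If $h\in H_{\le n}$, the inner integral is a polynomial in $(v,v_*)$ of total degree at most $n$. To see this, write $v'=v_c+\alpha_jx$ and $v_*'=v_c-\alpha_ix$ with $x=|q|\sigma$. Expand $\hat h_i(v')$ and $\hat h_j(v_*')$ in terms $a(v_c)|x|^{2k}Y(x)$, with $a$ a polynomial and $Y$ a homogeneous harmonic polynomial. By the Funk–Hecke formula, integration against $b_{ij}\,d\sigma$ turns each term into a constant multiple of $a(v_c)|q|^{2k}Y(q)$.

Thus $L_g^*$ preserves $H_{\le n}$. In particular the self-adjoint operator $L$ commutes with every $P_n$, and so does its spectral projection $\pi$.

For $g=F-\mu$ we have $\int g_j=0$. The terms of degree $n$ in $v$ do not depend on $v_*$, so they integrate to zero. Hence $W^*H_{\le n}\subset H_{\le n-1}$, which means
$$WP_{\ge n}=P_{\ge n+1}WP_{\ge n}.\tag{11}$$
Also $\nu_{F-\mu}=0$, so $W$ is compact by Lemma 6. Therefore $\|WP_{\ge n}\|\to0$.

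**Step 2: the similarity.** For $0<t<1$ put
$$S=\sum_{k\ge0}t^{\min(k,n)}P_k .$$
This operator is bounded and invertible, and it commutes with $L$ and $\pi$. By (11), $\|SWS^{-1}P_k\|\le t\|W\|$ for $k<n$, and $SWS^{-1}P_{\ge n}=WP_{\ge n}$. Hence
$$SL_FS^{-1}=L+SWS^{-1},\qquad\|SWS^{-1}\|\le nt\|W\|+\|WP_{\ge n}\|.$$
Given $\delta>0$, choose $n$ and then $t$ so that this norm is at most $\delta$.

**Step 3: conclusions.** Since $L^0$ is self-adjoint, $\operatorname{spec}L_F^0$ lies within $\delta$ of $\operatorname{spec}L^0$. As $\delta$ is arbitrary, $\operatorname{spec}L_F^0\subset\operatorname{spec}L^0$.

Conversely, $\operatorname{spec}L^0$ is the closure of the set of eigenvalues of $L$ on the finite-dimensional spaces $H_0\cap H_{\le n}$. On each of these spaces, $(L_F^0)^*=L+(1-\pi)W^*$ is block triangular with the same diagonal blocks as $L$. These real eigenvalues therefore belong to $\operatorname{spec}L_F^0$. So the two spectra and the two gaps agree, and Lemma 7(iii) gives $\operatorname{spec}L_F=\operatorname{spec}L$.

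The same holds for $\mu+s(F-\mu)$, $0\le s\le1$. The Riesz projection of an isolated spectral point is then continuous in $s$, so its rank is constant.

For $A=-L^{-1}W$ we have $\|SAS^{-1}\|\le\delta/\lambda$. Taking $\delta<\lambda$ shows that (3) converges, and its sum is $\Pi_F$ as in Section 4. Finally, take $\delta=\operatorname{gap}(\mu)-\ell$ and set
$$(f,h)_*=\langle\pi f,\pi h\rangle+\langle S(f-\Pi_Ff),S(h-\Pi_Fh)\rangle .$$
With $g=S(f-\Pi_Ff)\in H_0$, we get
$$\operatorname{Re}\,(L_Ff,f)_*=\operatorname{Re}\langle(L+SWS^{-1})g,g\rangle\le-\ell\|g\|^2=-\ell\|f-\Pi_Ff\|_*^2 .\qquad∎$$

### Theorem 3

We have $M_i^{\varepsilon u}=\mu_i\exp(\varepsilon m_iu_i\cdot v-\varepsilon^2m_i|u_i|^2/2)$, which is an entire function of $\varepsilon$ with values in $V$. By Lemma 5, $\varepsilon\mapsto L^\varepsilon\in\mathcal L(V_0,V_0')$ is entire.

By Lemma 7, this operator is Fredholm of index zero for real $\varepsilon$, hence on a connected complex neighbourhood of $\mathbb R$. It is invertible at $\varepsilon=0$. The analytic Fredholm theorem says that such a family is invertible outside a set with no accumulation point in its domain. ∎

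## 6. Proof of Theorem 4

### 6.1. Reduction to a matrix

Take $b_{ii}=b$. For $i\ne j$, let $b_{ij}$ be the multiple of $b$ for which $k_{ij}=\tau a_{ij}$, where $a_{ij}=a_{ji}\ge0$ and $\tau$ is small.

At fixed densities, consider the following ordinary differential equation for the species momenta $c_im_iu_i$ and energies $E_i=c_i(\frac32T_i+\frac12m_i|u_i|^2)$:
$$\begin{aligned}c_im_i\dot u_i&=-\sum_{j\ne i}a_{ij}\nabla\Psi,\\ \dot E_i&=-\sum_{j\ne i}\frac{a_{ij}}{m_i+m_j}\Big[(m_iu_i+m_ju_j)\cdot\nabla\Psi+(T_i-T_j)\Delta\Psi\Big].\end{aligned}\tag{12}$$
The arguments of $\Psi$ are as in Lemma 9. Let $Z$ be the space of variations of the species momenta and energies with zero total momentum and zero total energy.

We will linearize (12) at points that are not equilibria. The Jacobian must therefore be computed in coordinates that are affine in the momenta and energies.

The following lemma is a Lyapunov–Schmidt reduction.

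**Lemma 10.** *Let $(u,a,\omega)$ range over a compact set, with $\omega\in\mathbb R$. There are $\tau_0>0$ and real linear maps $J(u,a,\omega,\tau):Z\to Z$, smooth in all arguments for $|\tau|<\tau_0$, such that:*

*(i) At $\tau=0$, $J$ is the Jacobian of (12) at velocities $u_i$ and temperatures $1$, restricted to $Z$.*

*(ii) For $0<\tau<\tau_0$, the equation $L_{M^u}f=\tau\omega f$ has a nonzero solution in $V_0$ if and only if $\det(\omega-J)=0$.*

*(iii) $J$ is equivariant under orthogonal maps of $\mathbb R^3$, and under permutations of the species that preserve the masses, the densities and $a$.*

*Proof.* Write $L_{M^u}=L^{\rm s}+\tau L^{\rm c}$, separating collisions within a species from collisions between species. Let $\Lambda f\in\mathbb C^{5N}$ list the density, momentum and energy of each $f_i$. Let $Y$ and $Y'$ be the kernels of $\Lambda$ in $V$ and $V'$. We identify the complexification of $Z$ with $\Lambda V_0$. The map $\Lambda L^{\rm c}$ takes values in it.

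Let $\Gamma:\mathbb C^{5N}\to V$ be the derivative at $\Lambda M^u$ of the map sending species moments to the corresponding Maxwellians. Then
$$\Lambda\Gamma=I,\qquad\Lambda L^{\rm s}=0,\qquad L^{\rm s}\Gamma=0 .$$
The last identity comes from differentiating $Q_{ii}(M,M)=0$ along Maxwellians. By (G) and Lemmas 7 and 8, applied to each species alone, $L^{\rm s}:Y\to Y'$ is invertible for every $u$.

Write $f\in V_0$ as $\Gamma y+h$, with $y=\Lambda f$ and $h\in Y$. For $\tau\ne0$, the eigenvalue equation is equivalent to the pair
$$\omega y=\Lambda L^{\rm c}(\Gamma y+h),$$
$$\big[L^{\rm s}+\tau(1-\Gamma\Lambda)L^{\rm c}-\tau\omega\big]h=-\tau(1-\Gamma\Lambda)L^{\rm c}\Gamma y .$$
By Lemma 5, all these operators depend smoothly on the parameters in operator norm. The bracket is therefore invertible from $Y$ to $Y'$ for small $|\tau|$, uniformly on the compact set. So $h=\tau\Gamma_1y$, with $\Gamma_1$ smooth in the parameters.

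Set $J=\Lambda L^{\rm c}(\Gamma+\tau\Gamma_1)$. This gives (ii). Lemma 9 and the chain rule give (i). Every step is real and equivariant, which gives (iii). ∎

Fix a unit vector $\mathbf e$.

### 6.2. Linear loss of the gap: part (a)

Take masses $(1,1,3)$, densities $(1,1,1)$ and $u=(0,\mathbf e,0)$. Put $K_{ij}=C_\gamma m_{ij}^{-\gamma/2}a_{ij}$, and choose $a$ so that
$$K_{12}=2,\qquad K_{23}=\zeta,\qquad K_{13}=\tau,$$
with $\zeta$ near $3/2$. All the kernels are positive multiples of $b$ when $\tau>0$. We will tune $\zeta$ so that a momentum mode and an energy mode both realize the gap. The drift then splits them at first order.

**The matrix at $\tau=0$.** Restrict to velocities along $\mathbf e$. By Lemma 10(iii), this gives a four-dimensional $J$-invariant subspace $Z_{\mathbf e}\subset Z$.

Use the scalar velocities $u_i$ and $\vartheta_i=\frac23E_i-1$ as affine coordinates, so that $T_i=1+\vartheta_i-m_iu_i^2/3$. Put $\bar\vartheta_{ij}=(m_j\vartheta_i+m_i\vartheta_j)/(m_i+m_j)$. By (8), up to cubic terms, (12) reads
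$$\begin{aligned}m_i\dot u_i&=-\sum_{j\ne i}K_{ij}\Big(1+\frac\gamma2\bar\vartheta_{ij}\Big)(u_i-u_j),\\ \dot\vartheta_i&=-\sum_{j\ne i}\frac{2K_{ij}}{m_i+m_j}\Big[\Big(1+\frac\gamma2\bar\vartheta_{ij}\Big)(\vartheta_i-\vartheta_j)+\frac{m_j-m_i}3u_iu_j\Big].\end{aligned}\tag{13}$$
The background $M^{\varepsilon u}$ has velocities $(0,\varepsilon,0)$ and $\vartheta=O(\varepsilon^2)$. So, at $\tau=0$,
$$J=\begin{pmatrix}U&\varepsilon R\\ \varepsilon R'&\Theta\end{pmatrix}+O(\varepsilon^2).$$
Here $U$ acts on $\{\sum m_ix_i=0\}$ and is symmetric for $\sum m_ix_iy_i$. The block $\Theta$ acts on $\{\sum x_i=0\}$ and is symmetric for $\sum x_iy_i$. Their quadratic forms are, respectively,
$$-2(x_1-x_2)^2-\zeta(x_2-x_3)^2,\qquad-2(x_1-x_2)^2-\tfrac\zeta2(x_2-x_3)^2 .\tag{14}$$

At $\zeta=3/2$, the eigenvalues of $U$ are $-1,-5$, and those of $\Theta$ are $-1,-9/2$. The eigenvectors for $-1$ are
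$$\xi=(2,1,-1),\quad\sum m_i\xi_i^2=8,\qquad\qquad\eta=(2,1,-3),\quad\sum\eta_i^2=14 .$$
We have $\bar\eta_{12}=3/2$ and $\bar\eta_{23}=0$. With $(u_1,u_2,u_3)=(0,1,0)$, (13) gives
$$\sum_im_i\xi_i(R\eta)_i=-\frac\gamma2\sum_{i<j}K_{ij}\bar\eta_{ij}(u_i-u_j)(\xi_i-\xi_j)=\frac{3\gamma}2,$$
$$\sum_i\eta_i(R'\xi)_i=-\sum_{i<j}\frac{2K_{ij}}{m_i+m_j}\,\frac{m_j-m_i}3\,(u_i\xi_j+u_j\xi_i)(\eta_i-\eta_j)=2 .$$
In an eigenbasis of $U$ and $\Theta$, the two entries coupling $\xi$ and $\eta$ are thus $3\gamma\varepsilon/16$ and $\varepsilon/7$, up to $O(\varepsilon^2)$. Hence, on $Z_{\mathbf e}$,
$$\det(-1+x-J)=14\Big(x^2-\frac{3\gamma}{112}\varepsilon^2\Big)+O\big((|x|+|\varepsilon|)^3\big).\tag{15}$$

**Tuning $\zeta$ for $\tau>0$.** At $\varepsilon=0$, $J$ commutes with $O(3)$. So $\det(\omega-J)$ factors as $d_1^3d_2$ on $Z$ and as $d_1d_2$ on $Z_{\mathbf e}$. Here $d_1,d_2$ are smooth in $(\omega,\zeta,\tau)$, and at $\tau=0$ they are the characteristic polynomials of $U$ and $\Theta$.

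For $(\zeta,\tau)$ near $(3/2,0)$, each $d_k$ has exactly one zero $\omega_k(\zeta,\tau)$ in $[-2,0]$. This zero is simple, smooth in the parameters, and close to $-1$. By (14), at $(3/2,0)$,
$$\partial_\zeta\omega_1=-\frac{(\xi_2-\xi_3)^2}{8}=-\frac12,\qquad\partial_\zeta\omega_2=-\frac{(\eta_2-\eta_3)^2}{2\cdot14}=-\frac47 .$$
These differ. The implicit function theorem gives a smooth $\zeta(\tau)$, with $\zeta(0)=3/2$, along which $\omega_1=\omega_2=:\omega_\tau$.

Fix $\zeta=\zeta(\tau)$. The operator $L^0$ is self-adjoint and nonpositive, and collisions within each species bound $\nu_*$ from below independently of $\tau$. By (7) and Lemma 10(ii),
$$\operatorname{gap}(\mu)=-\tau\omega_\tau\qquad\text{for small }\tau>0 .$$

**The splitting.** Let $d(x,\varepsilon)$ be $\det(\omega-J)$ on $Z_{\mathbf e}$, at $\omega=\omega_\tau+x$ and background $M^{\varepsilon u}$. It is even in $\varepsilon$, by the symmetry $v\mapsto-v$. Also, $d(x,0)$ has a double zero at $x=0$. Thus
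$$d(x,\varepsilon)=A_\tau x^2-B_\tau\varepsilon^2+O\big((|x|+|\varepsilon|)^3\big),$$
with $A_\tau,B_\tau$ continuous in $\tau$. By (15), both are positive for small $\tau$. Fix such a $\tau>0$ and put $s=\sqrt{B_\tau/A_\tau}$.

For small $\varepsilon\ne0$, the function $d(\cdot,\varepsilon)$ changes sign between $s|\varepsilon|/2$ and $2s|\varepsilon|$. By Lemma 10(ii), $L^\varepsilon$ has a real eigenvalue at least $\tau(\omega_\tau+s|\varepsilon|/2)$, with eigenfunction in $V_0$. Hence
$$\operatorname{gap}(M^{\varepsilon u})\le\operatorname{gap}(\mu)-\tfrac12\tau s|\varepsilon| .\qquad∎$$

### 6.3. A positive eigenvalue: part (b)

We place one species at rest between two opposite beams. Take masses $(1,m,m)$, densities $(c,\frac12,\frac12)$, $u=(0,\mathbf e,-\mathbf e)$, and
$$a_{12}=a_{13}=1,\qquad a_{23}=\tau .$$
Choose $m,c>0$ with
$$(m-c)\,\gamma(3+2\gamma)>2(1+c)(3-\gamma^2).\tag{16}$$
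For any $\gamma>0$ this holds when $m$ is large. For $\gamma=1$ it holds with $m=1$ and $c=1/10$.

The background is invariant under rotations about $\mathbf e$. It is also invariant under $v\mapsto-v$ combined with the exchange of species 2 and 3. The subspace $Z_{\rm sym}\subset Z$ fixed by these symmetries is two-dimensional and $J$-invariant.

The symmetric states have velocities $(0,r\mathbf e,-r\mathbf e)$ and $T_2=T_3$. At fixed total energy $\frac32cT_1+\frac32T_2+\frac12mr^2$, the pair $(r,T_1)$ is a system of affine coordinates. Put
$$s=T_1+T_2/m,\qquad\phi(r,s)=\mathbf e\cdot\nabla\Psi(r\mathbf e,s),\qquad\chi(r,s)=\Delta\Psi(r\mathbf e,s).$$
At $\tau=0$, system (12) becomes
$$\frac m2\dot r=-\phi,\qquad\frac{3c}2\dot T_1=\frac2{1+m}\big[mr\phi-(T_1-T_2)\chi\big].$$
The energy constraint gives
$$ds=-\tfrac23r\,dr+\big(1-\tfrac cm\big)dT_1,\qquad d(T_1-T_2)=\tfrac23mr\,dr+(1+c)\,dT_1 .$$

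We compute the Jacobian at $T_1=T_2=1$. Remove the positive constant factor from each row, and add $mr$ times the first row to the second. This shows that the determinant is a positive multiple of
$$D(r)=\det\begin{pmatrix}-(\phi_r-\frac23r\phi_s)&-(1-\frac cm)\phi_s\\[2pt] m(\phi-\frac23r\chi)&-(1+c)\chi\end{pmatrix},$$
that is,
$$D(r)=(1+c)\,\chi\,\big(\phi_r-\tfrac23r\phi_s\big)-(m-c)\,\phi_s\,\big(\tfrac23r\chi-\phi\big),$$
evaluated at $s=1+1/m$. By (8), $D(0)=(1+c)\chi^2/3>0$.

As $r\to\infty$,
$$\phi\sim r^{\gamma+1},\quad\phi_r\sim(\gamma+1)r^\gamma,\quad\chi\sim(\gamma+3)r^\gamma,\quad\phi_s=\tfrac12\chi_r\sim\tfrac12\gamma(\gamma+3)r^{\gamma-1}.$$
Indeed, each of these quantities has the form $\mathbb E\,h(r\mathbf e+\sqrt s\,G)$, where $h$ is a derivative of $|q|^{\gamma+2}/(\gamma+2)$. Such an $h$ is smooth away from $0$ and homogeneous of some degree $k>-1$. Dividing by $r^k$ gives $\mathbb E\,h(\mathbf e+\sqrt s\,G/r)$, which tends to $h(\mathbf e)$. It follows that
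$$\lim_{r\to\infty}\frac{D(r)}{r^{2\gamma}}=\frac{\gamma+3}6\Big[2(1+c)(3-\gamma^2)-(m-c)\gamma(3+2\gamma)\Big],$$
which is negative by (16). Fix $\varepsilon_1>0$ with $D(\varepsilon_1)<0$.

Let $d(\omega,\varepsilon,\tau)$ be $\det(\omega-J)$ on $Z_{\rm sym}$, at the background $M^{\varepsilon u}$. At $\tau=0$ it is a monic quadratic in $\omega$, whose constant term has the sign of $D(\varepsilon)$. So, for some $\omega_+>0$, the inequalities
$$d(0,0,\tau)>0,\qquad d(0,\varepsilon_1,\tau)<0,\qquad d(\omega_+,\varepsilon_1,\tau)>0$$
hold at $\tau=0$. Apply Lemma 10 for $0\le\omega\le\omega_+$ and $0\le\varepsilon\le\varepsilon_1$, and fix $\tau>0$ so small that the three inequalities persist.

By the intermediate value theorem, $d(\omega,\varepsilon_1,\tau)=0$ for some $\omega\in(0,\omega_+)$. Thus $\tau\omega>0$ is an eigenvalue of $L^{\varepsilon_1}$.

Likewise, $d(0,\varepsilon_0,\tau)=0$ for some $\varepsilon_0\in(0,\varepsilon_1)$. Then $L^{\varepsilon_0}$ has a nonzero kernel element in $V_0$, so $M^{\varepsilon_0u}$ is not regular. ∎
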